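\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[Liouville theorem under sharp growth conditions]{Liouville theorem for singular solutions to nonlocal equations under sharp growth conditions}
\author{Claude}
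\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify solutions in $\R^n\setminus\{0\}$ of equations of fractional $p$-Laplace type with measurable kernels, for all $n\ge1$ and $0<s<1<p<\infty$. A solution is a multiple of the fundamental solution plus a constant if it satisfies one-sided power bounds at the origin and at infinity. These bounds permit faster growth than that of the fundamental solution and of the constants. We determine the optimal order of the permitted excess in terms of the ellipticity constant $\Lambda$, and we show that neither bound can be omitted for any $\Lambda>1$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about an elliptic operator is to list its solutions in the punctured space. For the Laplacian, the answer goes back to B\^ocher~\cite{Boc03}: if $n>2$, a harmonic function in $\R^n\setminus\{0\}$ with a one-sided bound near the origin and a one-sided bound near infinity has the form $a|x|^{2-n}+b$. The theory was carried over to linear equations by Gilbarg--Serrin~\cite{GS56}, and to quasilinear equations by Serrin~\cite{Ser64a,Ser65} and Kichenassamy--V\'eron~\cite{KV86}. For the uniqueness of fundamental solutions of quasilinear equations with measurable coefficients, see the recent work of Garofalo~\cite{Gar26}. For linear equations of second order, one also knows what happens without a one-sided bound. By results of Moser~\cite{Mos61} and Serrin--Weinberger~\cite{SW66}, the solution then oscillates with at least a power rate.

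We are concerned with the nonlocal operators
\begin{equation*}
\cL u(x)=2\,\mathrm{p.v.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\dd y,
\end{equation*}
where $n\ge1$, $0<s<1<p<\infty$, and the measurable kernel $k$ satisfies
\begin{equation}\label{eq-k}
\frac{\Lambda^{-1}}{|x-y|^{n+sp}}\le k(x,y)=k(y,x)\le\frac{\Lambda}{|x-y|^{n+sp}}
\end{equation}
for some $\Lambda\ge1$. Continuous weak solutions of $\cL u=0$ are called $\cL$-harmonic; see Definition~\ref{def-harmonic}.

Isolated singularities of nonnegative solutions were studied for the fractional Laplacian by Li--Wu--Xu~\cite{LWX18} and Li--Shen--Xie~\cite{LSX26}, and for L\'evy operators by Klimsiak~\cite{Kli25}. For $\cL$, Kim--Lee~\cite{KL24} showed that a solution which is bounded from below and has a non-removable singularity is comparable to $|x|^{(sp-n)/(p-1)}$ when $sp<n$. They obtained a logarithmic upper bound when $sp=n$. In the linear case, they went on to construct a fundamental solution $\Phi$ and to prove the following theorem.

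\begin{theorem}\cite[Theorem~1.5]{KL25}\label{thm-KL}
Let $p=2$ and $n\ge2$. If an $\cL$-harmonic function $u$ in $\R^n\setminus\{0\}$ is bounded from one side near the origin and from one side near infinity, then $u=a\Phi+b$ with $a,b\in\R$.
\end{theorem}

The proof in \cite{KL25} uses linearity, and the critical case $n=2s$ is left open there. We remove the restrictions on $n$, $s$ and $p$. Our main purpose, however, is to find out how far the boundedness assumptions can be relaxed. We set
\begin{equation*}
\gamma\coloneqq\frac{sp-n}{p-1},
\end{equation*}
and write $f\eqsim g$ if $f/g$ lies between two positive constants. We first need a fundamental solution in the full range of parameters.

\begin{theorem}[Fundamental solution]\label{thm-FS}
There is an $\cL$-harmonic function $\Phi$ in $\R^n\setminus\{0\}$ such that
\begin{equation}\label{eq-delta}
\iint|\Phi(x)-\Phi(y)|^{p-2}(\Phi(x)-\Phi(y))(\varphi(x)-\varphi(y))k(x,y)\dd y\dd x=\varphi(0)
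\end{equation}
for all $\varphi\in C_c^\infty(\R^n)$, the integral being absolutely convergent, and
\begin{equation}\label{eq-FS-bounds}
\Phi(x)\eqsim
\begin{cases}
|x|^\gamma&\text{for all }x\ne0,\text{ if }sp<n,\\
-\log|x|&\text{for }|\log|x||\ge C,\text{ if }sp=n,\\
-|x|^\gamma&\text{for all }x\ne0,\text{ if }sp>n.
\end{cases}
\end{equation}
The constants depend only on $n$, $s$, $p$ and $\Lambda$. These properties determine $\Phi$ uniquely if $sp\ne n$, and up to an additive constant if $sp=n$.
\end{theorem}

The permitted growth is described by the function
\begin{equation*}
P(\beta)\coloneqq|\beta|^{p-2}\beta\,(\beta-\gamma).
\end{equation*}
It takes each positive value exactly twice, once to the left of $\min\{0,\gamma\}$ and once to the right of $\max\{0,\gamma\}$. Our main result is the following.

\begin{theorem}[Liouville theorem]\label{thm-main}
There is a constant $c_*=c_*(n,s,p)>0$ with the following property. Let $\beta_0<\min\{0,\gamma\}$ and $\beta_\infty>\max\{0,\gamma\}$ be the roots of
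\begin{equation}\label{eq-roots}
P(\beta)=c_*\Lambda^{-2}.
\end{equation}
Let $u$ be $\cL$-harmonic in $\R^n\setminus\{0\}$. If $|x|^{-\beta_0}u$ is bounded from one side near the origin and $|x|^{-\beta_\infty}u$ is bounded from one side near infinity, then
\begin{equation*}
u=a\Phi+b\quad\text{for some }a,b\in\R.
\end{equation*}
\end{theorem}

Since $\beta_0<0<\beta_\infty$, this contains Theorem~\ref{thm-KL} and its analogue for all $n$, $s$ and $p$. In the setting of Theorem~\ref{thm-KL}, it suffices for example that
\begin{equation*}
u\ge-C\bigl(|x|^{2s-n-c/\Lambda^2}+|x|^{c/\Lambda^2}\bigr),\qquad c=c(n,s)>0.
\end{equation*}
For the fractional $p$-Laplacian, whose radial fundamental solutions were computed by Del Pezzo--Quaas~\cite{DPQ23}, the conclusion becomes explicit.

\begin{corollary}\label{cor-model}
If $k(x,y)=|x-y|^{-n-sp}$, then every $u$ as in Theorem~\ref{thm-main} equals $a|x|^\gamma+b$ when $sp\ne n$, and $a\log|x|+b$ when $sp=n$.
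\end{corollary}

The next result shows that the growth conditions in Theorem~\ref{thm-main} are sharp.

\begin{theorem}[Optimality]\label{thm-sharp}
There is a constant $C_*=C_*(n,s,p)$ with the following property. Suppose that $-n<(p-1)\beta<sp$, that $P(\beta)>0$, and that
\begin{equation}\label{eq-sharp}
\Lambda^2\ge1+C_*\frac{(sp-(p-1)\beta)(n+(p-1)\beta)}{P(\beta)}.
\end{equation}
Then, for some kernel satisfying \eqref{eq-k}, there is a sign-changing $\cL$-harmonic function in $\R^n\setminus\{0\}$ which is homogeneous of degree $\beta$.
\end{theorem}

Such a function is bounded near one of the points $0$, $\infty$ and unbounded from both sides near the other, so it is not of the form $a\Phi+b$. The exponents $\beta$ in Theorem~\ref{thm-sharp} fill two intervals, and on each of them the right-hand side of \eqref{eq-sharp} takes every value in $(1,\infty)$. Thus, for every $\Lambda>1$, Theorem~\ref{thm-main} becomes false if either one of $\beta_0,\beta_\infty$ is replaced by the corresponding root of
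\begin{equation*}
P(\beta)=\frac{C(n,s,p)}{\Lambda^2-1}.
\end{equation*}
In particular, neither hypothesis can be dropped, however close $\Lambda$ is to $1$. For $\Lambda\ge2$, equation \eqref{eq-roots} is optimal up to the value of $c_*$, which we do not determine. The permitted excess is of order $\Lambda^{-2}$ beyond $\gamma$ and of order $\Lambda^{-2/(p-1)}$ beyond $0$ if $sp\ne n$. It is of order $\Lambda^{-2/p}$ if $sp=n$.

Theorem~\ref{thm-main} rests on a local alternative. To state it, let $m_r$ be the probability measure on $\R^n$ with density $c_{n,s,p}\,r^{sp}\max\{r,|y|\}^{-n-sp}$, and put
\begin{equation*}
N_r(f)\coloneqq\Bigl(\int_{\R^n}|f|^{p-1}\dd m_r\Bigr)^{1/(p-1)},\qquad\omega_r(f)\coloneqq\inf_{t\in\R}N_r(f-t).
\end{equation*}
The quantity $N_r$ combines the average over $B_r$ with the nonlocal tail. Neighborhoods of $0$ are understood to be punctured.

\begin{theorem}\label{thm-alt}
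Let $\fe\in\{0,\infty\}$ and let $u$ be $\cL$-harmonic in a neighborhood of $\fe$. Then exactly one of the following holds\/\textup{:}
\begin{enumerate}[(i)]
\item $u$ has a limit in $[-\infty,\infty]$ at $\fe$, and $\omega_r(u)=O(r^\gamma)$ as $r\to\fe$\textup{;}
\item $r^{-\beta_\fe}\min\{N_r(u_+),N_r(u_-)\}\to\infty$ as $r\to\fe$.
\end{enumerate}
\end{theorem}

Our first tool is a maximum principle on annuli. It plays the role of the localized maximum principle of \cite[Theorem~1.7]{KL25}, but its conclusion contains no error term.

\begin{theorem}[Maximum principle on annuli]\label{thm-MP}
There is a constant $K=K(n,s,p,\Lambda)$ with the following property. Let $0<r<R$ and let $u$ be $\cL$-harmonic in $B_{16R}\setminus\overline B_{r/16}$. If $N_\rho(u_+)\ge KN_\rho(u_-)$ for $\rho=r$ and for $\rho=R$, then $u\ge0$ in $\overline B_R\setminus B_r$.
\end{theorem}

The second tool is a weighted energy estimate in the spirit of Agmon~\cite{Agm82}. Its weight varies only across those dyadic annuli on half of which a truncation of $u$ vanishes. As a result, no constant from the regularity theory enters the growth exponent. The estimates for $u$ and $-u$ are then multiplied, an idea familiar from Alt--Caffarelli--Friedman~\cite{ACF84}.

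The third tool is an inequality of Kato type~\cite{Kat72} for the flux through the level sets of the difference of two solutions. It takes the place of linearity. Like Garofalo~\cite{Gar26}, who works with quotients of solutions of local equations, we exploit the fact that a finite monotonicity integral is small on remote annuli. All three tools use the interaction between points at which a function has opposite signs, whose usefulness was recognized by Caffarelli--Chan--Vasseur~\cite{CCV11} and Cozzi~\cite{Coz17}. From the regularity theory we quote only local boundedness and continuity.

The paper proceeds as follows. Section~\ref{sec-prelim} fixes the notation and contains estimates on a single annulus. Theorem~\ref{thm-MP} is proved in Section~\ref{sec-MP}, and the weighted estimate in Section~\ref{sec-growth}. In Section~\ref{sec-flux} we prove Theorem~\ref{thm-alt} and a uniqueness result. The fundamental solution is constructed in Section~\ref{sec-FS}. Sections~\ref{sec-liouville} and \ref{sec-sharp} contain the proofs of Theorems~\ref{thm-main} and \ref{thm-sharp}, respectively.

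\section{Preliminaries}\label{sec-prelim}

From now on $q\coloneqq p-1$, so that $q\gamma=sp-n$. We write
\begin{equation*}
J(t)=|t|^{p-2}t,\qquad\delta f=f(x)-f(y),\qquad\mathrm{d}\mu=k(x,y)\dd x\dd y,
\end{equation*}
and
\begin{equation*}
\cE(f,\varphi)=\iint J(\delta f)\,\delta\varphi\dd\mu,\qquad\cD(f,\varphi)=\iint|\delta f|^q|\delta\varphi|\dd\mu,\qquad[f]_G^p=\int_G\int_G\frac{|\delta f|^p}{|x-y|^{n+sp}}\dd y\dd x.
\end{equation*}
We use the annuli $A_r^a=\{r/a<|x|<ar\}$ and $A_r=\{r/2\le|x|\le2r\}$. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $n,s,p,\Lambda$, while $C_\eps$ may also depend on $\eps$. The tail space $L^q_{sp}(\R^n)$ consists of the measurable functions $f$ with $N_1(f)<\infty$.

\begin{definition}\label{def-harmonic}
Let $\Omega$ be open. A function $u\in W^{s,p}_{\mathrm{loc}}(\Omega)\cap L^q_{sp}(\R^n)$ is a \emph{weak solution} in $\Omega$ if $\cE(u,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. If in addition $u\in C(\Omega)$, then $u$ is \emph{$\cL$-harmonic} in $\Omega$.
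\end{definition}

By approximation, $\cD(u,\varphi)<\infty$ and $\cE(u,\varphi)=0$ for every $\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$; see \cite[Section~2.2]{KL24}. We call such $\varphi$ \emph{test functions}. If $u$ is $\cL$-harmonic, then so is $au+b$. The class of kernels \eqref{eq-k} is invariant under translation and scaling.

The following theorem is due to Di Castro--Kuusi--Palatucci~\cite[Theorems~1.1 and 1.2]{DCKP16}. See Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP17} for the present class of solutions, and also Cozzi~\cite{Coz17}. For $sp>n$ it follows from the Caccioppoli and Morrey inequalities.

\begin{theorem}\label{thm-reg}
A weak solution $u$ in $\Omega$ has a representative which is continuous in $\Omega$. If $B_\rho(x)\Subset\Omega$, then
\begin{equation*}
\sup_{B_{\rho/2}(x)}u\le C\Bigl(\fint_{B_\rho(x)}u_+^p\dd y\Bigr)^{1/p}+C\Bigl(\rho^{sp}\int_{\R^n\setminus B_{\rho/2}(x)}\frac{u_+(y)^q}{|x-y|^{n+sp}}\dd y\Bigr)^{1/q}.
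\end{equation*}
\end{theorem}

We record some elementary facts. We have $N_r(1)=1$, $N_r(f+g)\le C(N_r(f)+N_r(g))$, and $N_\rho(f)\le CN_r(f)$ for $r/4\le\rho\le4r$. If $f\in L^q_{sp}(\R^n)$, $\fe\in\{0,\infty\}$ and $-n<q\beta<sp$, then
\begin{equation}\label{eq-N-limit}
|f|\le M|x|^\beta\text{ near }\fe\quad\Longrightarrow\quad\limsup_{r\to\fe}r^{-\beta}N_r(f)\le C(\beta)M.
\end{equation}
Indeed, the complement of a neighborhood of $\fe$ contributes $O(r^{sp})$ to $N_r(f)^q$ if $\fe=0$, and $O(r^{-n})$ if $\fe=\infty$. Next, if $U$ is $B_r$ or $B_r^c$ and $x\notin U\cup A_r^2$, then \eqref{eq-k} gives
\begin{equation}\label{eq-average}
c\int_Uf\dd m_r\le\frac{\int_Uf(y)k(x,y)\dd y}{\int_Uk(x,y)\dd y}\le C\int_Uf\dd m_r\quad\text{for }f\ge0.
\end{equation}
Finally, for $a,b\in\R$ and $\eps>0$,
\begin{equation}\label{eq-J}
|a-b|^q\le C_\eps|J(a)-J(b)|+\eps|b|^q,\qquad|J(a)-J(b)|\le C_\eps|a-b|^q+\eps|b|^q.
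\end{equation}
By homogeneity it suffices to check this for $b=1$. In that case $|a-1|^q$ and $|J(a)-1|$ are continuous, vanish only at $a=1$, and have ratio tending to $1$ as $|a|\to\infty$.

\begin{lemma}\label{lem-sup}
If $u$ is $\cL$-harmonic in $\Omega$ and $B_\rho(x_0)\Subset\Omega$, then $u(x_0)\le CN_\rho(u_+(x_0+\cdot))$.
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $\rho=1$. Let $N=N_1(u_+)$, and let $S$ be the maximum of $(1-|x|)^{n/q}u_+(x)$ over $\overline B_1$. Assume that $S>0$, let $x$ be a maximum point, and set $d=(1-|x|)/2$. In $B_d(x)$ we have $u_+^p\le Sd^{-n/q}u_+^q$. Outside $B_{d/2}(x)$ we have $|x-y|\ge cd\max\{1,|y|\}$. Hence Theorem~\ref{thm-reg} in $B_d(x)$ yields
\begin{equation*}
S(2d)^{-n/q}\le Cd^{-n/q}\bigl(S^{1/p}N^{q/p}+N\bigr).
\end{equation*}
Thus $u(0)\le S\le CN$.
\end{proof}

\begin{lemma}\label{lem-cacc}
If $u$ is $\cL$-harmonic in $A_r^{16}$, then $u\le CN_r(u_+)$ in $A_r^8$ and
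\begin{equation*}
[u_+]_{A_r^4}^p+r^{-sp}N_r(u_-)^q\int_{A_r^4}u_+\dd x\le Cr^{n-sp}N_r(u_+)^p.
\end{equation*}
\end{lemma}

\begin{proof}
Let $r=1$. Lemma~\ref{lem-sup} with $\rho=1/32$ gives $S\coloneqq\sup_{A_1^8}u_+\le CN_1(u_+)$. Take $0\le\zeta\in C_c^\infty(A_1^6)$ with $\zeta=1$ on $A_1^4$. The function $X=J(\delta u)\delta(u_+\zeta^p)$ has $\mu$-integral zero. If $u(x)>0\ge u(y)$, then
\begin{equation*}
X\ge\tfrac12\bigl(u(x)^p+u(x)u_-(y)^q\bigr)\zeta(x)^p.
\end{equation*}
If $u(x),u(y)>0$ and $x,y\in A_1^8$, then, with $\hat\zeta=\max\{\zeta(x),\zeta(y)\}$,
\begin{equation*}
X\ge\hat\zeta^p|\delta u|^p-pS\hat\zeta^q|\delta u|^q|\delta\zeta|\ge\tfrac12\hat\zeta^p|\delta u|^p-CS^p|\delta\zeta|^p.
\end{equation*}
If $u(x),u(y)>0$ and $y\notin A_1^8$, then $X\ge-Su(y)^q\zeta(x)^p$. Up to symmetry, $X$ vanishes at all other pairs. Integrating these inequalities proves the lemma.
\end{proof}

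By a \emph{cut-off at scale $r$} we mean a smooth function $\zeta$ which is constant in $B_{r/2}$, vanishes outside $B_{2r}$, and satisfies $|\nabla\zeta|\le2/r$. We fix one such family, $\eta_r(x)=\eta(|x|/r)$, where $\eta$ is nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.

\begin{lemma}\label{lem-D}
If $\zeta$ is a cut-off at scale $r$, $f$ is measurable and $0<\eps<1/4$, then
\begin{equation*}
\cD(f,\zeta)\le C\eps^{1-s}r^{(n-sp)/p}[f]_{A_r^4}^q+C_\eps r^{n-sp}N_r(f)^q.
\end{equation*}
\end{lemma}

\begin{proof}
If $|x-y|<\eps r$ and $\delta\zeta\ne0$, then $x,y\in A_r^4$. By H\"older's inequality, these pairs contribute at most the first term. For the other pairs, use $|\delta f|^q\le C(|f(x)|^q+|f(y)|^q)$, symmetry, and
\begin{equation*}
\int_{|x-y|\ge\eps r}|\delta\zeta|\,k(x,y)\dd y\le C_\eps r^n\max\{r,|x|\}^{-n-sp}.\qedhere
\end{equation*}
\end{proof}

Let $u$ be $\cL$-harmonic in $A_r^{16}$ and let $\zeta$ be a cut-off at scale $r$. The last two lemmas give
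\begin{equation}\label{eq-D-plus}
\cD(u_+,\zeta)\le Cr^{n-sp}N_r(u_+)^q.
\end{equation}
Applying them to $\pm(u-t)$ and optimizing in $t$, we also obtain
\begin{gather}
\osc_{A_r}u+\sup_{x\in A_r}N_r(u-u(x))\le C\omega_r(u),\label{eq-osc}\\
[u]_{A_r^4}^p\le Cr^{n-sp}\omega_r(u)^p,\qquad\cD(u,\zeta)\le C\bigl(r^{-\gamma}\omega_r(u)\bigr)^q.\label{eq-D-omega}
\end{gather}

\section{Maximum principle on annuli}\label{sec-MP}

We first show that a solution is positive on an annulus if its positive part dominates its negative part. The annulus need not be connected, so the case $n=1$ is included.

\begin{lemma}\label{lem-pos}
There is a constant $K_0=K_0(n,s,p,\Lambda)\ge1$ such that, if $u$ is $\cL$-harmonic in $A_r^{16}$ and $N_r(u_+)\ge K_0N_r(u_-)$, then $u\ge N_r(u_+)/(2K_0)$ in $A_r$.
\end{lemma}

\begin{proof}
The case $N_r(u_+)=0$ is trivial. We may therefore assume that $r=1$, $N_1(u_+)=K_0$ and $N_1(u_-)\le1$. The function $w=1-u$ satisfies $N_1(w_+)\le C$ and, for large $K_0$, $N_1(w_-)\ge cK_0$. By Lemma~\ref{lem-cacc}, $w_+\le C$ in $A_1^4$ and $\int_{A_1^4}w_+\le CK_0^{-q}$. For $x\in A_1$ and $\rho<1/8$, Lemma~\ref{lem-sup} now gives
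\begin{equation*}
w_+(x)^q\le C\rho^{-n}\int_{A_1^4}w_+^q\dd y+C\rho^{sp}N_1(w_+)^q\le C\rho^{-n}K_0^{-q\min\{1,q\}}+C\rho^{sp}.
\end{equation*}
Choosing first $\rho$ small and then $K_0$ large, we get $w\le1/2$ in $A_1$.
\end{proof}

\begin{lemma}\label{lem-cut}
There is a constant $K=K(n,s,p,\Lambda)\ge K_0$ with the following property. Let $u$ be $\cL$-harmonic in $A_r^{16}$ with $N_r(u_+)\ge KN_r(u_-)$, and let $U$ be $B_r$ or $B_r^c$. Then $u\ge0$ in $A_r$ and
\begin{equation*}
\int_UJ(u(y))k(x,y)\dd y\ge0\quad\text{for }x\notin U\cup A_r.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-pos}, $u\ge0$ in $A_r$ and $\int_Uu_+^q\dd m_r\ge cN_r(u_+)^q$. On the other hand, $\int_Uu_-^q\dd m_r\le K^{-q}N_r(u_+)^q$. For large $K$ the claim follows from \eqref{eq-average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-MP}]
Let $G=B_R\setminus B_r$. Since $u\ge0$ in $A_r\cup A_R$, the function $u_-\one_G$ is a test function. Hence
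\begin{equation*}
0=\iint_{G\times G}J(\delta u)\,\delta u_-\dd\mu+2\int_Gu_-(x)\int_{G^c}J(u(x)-u(y))k(x,y)\dd y\dd x.
\end{equation*}
The first integrand is nonpositive. If $x\in G$ and $u(x)<0$, then $J(u(x)-u(y))<-J(u(y))$, so the inner integral over $G^c=B_r\cup B_R^c$ is strictly negative by Lemma~\ref{lem-cut}. Therefore $u_-=0$ in $G$.
\end{proof}

In the sequel, $u\succ_r0$ stands for the inequality $N_r(u_+)\ge KN_r(u_-)$. For $t\ge0$ we have $(t-u)_-\le u_+$ and $t\le(t-u)_++u_+$. Thus, for a suitable constant $C$,
\begin{equation}\label{eq-dominate}
t\ge CN_r(u_+)\quad\Longrightarrow\quad t-u\succ_r0.
\end{equation}

\section{Growth of sign-changing solutions}\label{sec-growth}

This section contains the estimate that determines the exponents in Theorem~\ref{thm-main}.

\begin{proposition}\label{prop-growth}
There is a constant $c_0=c_0(n,s,p)>0$ with the following property. Let $u$ be $\cL$-harmonic near $\fe\in\{0,\infty\}$, and unbounded from above and from below in every neighborhood of $\fe$. Let $\theta>0$ and $\lambda=c_0(\theta^q\Lambda^{-2})^{1/p}$. Then there is $c>0$, which may depend on $u$ and $\theta$, such that
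\begin{equation*}
\min\{N_r(u_+),N_r(u_-)\}^{q+\theta}\ge c\,r^{q\gamma}e^{\lambda|\log r|/2}\quad\text{for all $r$ near }\fe.
\end{equation*}
\end{proposition}

We need a pointwise inequality and an integral estimate. Neither involves $\Lambda$.

\begin{lemma}\label{lem-pointwise}
Let $\theta>0$ and $h(a)=a^\theta\min\{a,1\}$. For $a_1,a_2\ge0$ and $\psi_1,\psi_2>0$, set $\xi=|\log(\psi_1/\psi_2)|$ and $W_i=a_i^qh(a_i)\psi_i$. Then
\begin{equation*}
J(a_1-a_2)\bigl(h(a_1)\psi_1-h(a_2)\psi_2\bigr)\ge-\theta^{-q}\xi^pe^{\min\{1,q/\theta\}\xi}(W_1+W_2).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $a_1>a_2$ and $X\coloneqq h(a_2)\psi_2-h(a_1)\psi_1>0$. Then $a_2>0$, $\psi_2=e^\xi\psi_1$ and $(a_1/a_2)^\theta\le h(a_1)/h(a_2)<e^\xi$. Consequently
\begin{equation*}
a_1-a_2\le\frac\xi\theta a_1\le\frac\xi\theta e^{\xi/\theta}a_2,\qquad X\le\xi h(a_2)\psi_2\le\xi e^\xi h(a_1)\psi_1.
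\end{equation*}
So $(a_1-a_2)^qX$ is bounded both by $\theta^{-q}\xi^pe^\xi W_1$ and by $\theta^{-q}\xi^pe^{q\xi/\theta}W_2$.
\end{proof}

\begin{lemma}\label{lem-kernel}
Let $\mathcal G$ be a finite union of intervals $[2^j,2^{j+1}]$. Let $Z$ be a measurable set which occupies at least half of each of the corresponding annuli $\{2^j\le|x|<2^{j+1}\}$. Set
\begin{equation*}
H(x,y)=\Bigl|\int_{|x|}^{|y|}\one_{\mathcal G}(\rho)\frac{\mathrm{d}\rho}{\rho}\Bigr|,\qquad\alpha=\tfrac12\min\{n,sp\}.
\end{equation*}
Then, for $x\ne0$ and with $C_1=C_1(n,s,p)$,
\begin{equation*}
\int_{\R^n}\frac{H^pe^{\alpha H}}{|x-y|^{n+sp}}\dd y\le C_1\int_Z\frac{\mathrm{d}y}{|x-y|^{n+sp}}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider first the region $|y|>|x|$. It contributes nothing unless $\mathcal G\cap[|x|,\infty)$ is nonempty. Let $\rho$ be the minimum of this set, so that $H\le\log_+(|y|/\rho)$. We have $H\le|x-y|/\rho$ for $\rho<|y|<2\rho$, and $|x-y|\ge|y|/2$ for $|y|\ge2\rho$. Since $\alpha<sp$, the contribution is at most $C\rho^{-sp}$. As $|Z\cap B_{2\rho}|\ge c\rho^n$, the integral over $Z$ is at least $c\rho^{-sp}$.

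For the region $|y|<|x|$, we may likewise let $\rho$ be the maximum of $\mathcal G\cap(0,|x|]$, so that $H\le\log_+(\rho/|y|)$. Since $\alpha<n$, the points with $|y|\le|x|/2$ contribute at most $C\rho^n|x|^{-n-sp}$. The other points matter only if $\rho>|x|/2$. For them $H\le2|x-y|/|x|$, which leads to the same bound. Again $|Z\cap B_{2\rho}|\ge c\rho^n$, so the integral over $Z$ is at least $c\rho^n|x|^{-n-sp}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-growth}]
We fix $c_0$ so that $2C_1c_0^p\le1$ and $c_0q^{q/p}\le\alpha$. Since $\min\{1,q/\theta\}\le(q/\theta)^{q/p}$, this ensures that
\begin{equation}\label{eq-lambda}
2C_1\Lambda\theta^{-q}\lambda^p\le\Lambda^{-1},\qquad\lambda\min\{1,q/\theta\}\le\alpha.
\end{equation}

\emph{Step 1: comparison of the two parts.} If $u\succ_r0$ or $-u\succ_r0$ along a sequence $r\to\fe$, then $u$ has one sign near $\fe$ by Theorem~\ref{thm-MP}. This is excluded, so
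\begin{equation}\label{eq-balanced}
K^{-1}N_r(u_-)\le N_r(u_+)\le KN_r(u_-)\quad\text{for $r$ near }\fe.
\end{equation}

\emph{Step 2: restriction to a neighborhood of $\fe$.} Let $V=B_1$ if $\fe=0$, and $V=B_1^c$ if $\fe=\infty$. After scaling, $u$ is $\cL$-harmonic in $(V\setminus\{0\})\cup A_1^{16}$. By \eqref{eq-dominate}, we can fix $t>0$ with $t-u\succ_10$ and $t+u\succ_10$. Let $v=(u-t)_+$. Then $v=0$ in $A_1$, but $v$ does not vanish identically in $V$.

If $x\in V$ and $v(x)>0$, then Lemma~\ref{lem-cut} gives
\begin{equation*}
\int_{V^c}J(u(x)-u(y))k(x,y)\dd y\ge\int_{V^c}J(t-u(y))k(x,y)\dd y\ge0.
\end{equation*}
Let $\varphi\ge0$ be a test function that vanishes outside $V\cap\{v>0\}$. Then $J(\delta v)\delta\varphi\le J(\delta u)\delta\varphi$ pointwise. Since $\cE(u,\varphi)=0$, we obtain
\begin{equation}\label{eq-sub}
\iint_{V\times V}J(\delta v)\,\delta\varphi\dd\mu\le0.
\end{equation}

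\emph{Step 3: removal of the tail.} Let $m\ge3$ be an integer, and set
\begin{align*}
r&=2^{-m},&U&=B_{r/2},&\chi&=1-\eta_r&&\text{if }\fe=0,\\
r&=2^m,&U&=B_{4r}^c,&\chi&=\eta_r&&\text{if }\fe=\infty.
\end{align*}
By \eqref{eq-dominate}, Theorem~\ref{thm-MP} applies to $\max\{t,CN_r(u_+)\}-u$ between the radii $1$ and $r$. Together with Lemma~\ref{lem-cacc}, this gives $v\le CN_r(u_+)$ in $V\setminus U$. In view of \eqref{eq-average}, we can therefore choose $M=CN_r(u_+)$ such that $v\le M/2$ in $V\setminus U$ and
\begin{equation*}
\int_Uv(y)^qk(x,y)\dd y\le(M/2)^q\int_Uk(x,y)\dd y\quad\text{for }x\in\supp\chi.
\end{equation*}
Define $\tilde v=v$ in $V\setminus U$ and $\tilde v=M$ in $U$. For $x\in V\cap\supp\chi$ and $y\in U$ we have
\begin{equation*}
J(v(x)-M)-J(v(x)-v(y))\le v(y)^q-(M/2)^q.
\end{equation*}
Hence \eqref{eq-sub} remains true with $\tilde v$ in place of $v$, provided that also $\supp\varphi\subset\supp\chi$. Moreover, $|\delta\tilde v|\le|\delta u_+|$ for $x,y\in V\setminus U$, and $|\delta\tilde v|\le M$ for all $x,y\in V$. Thus \eqref{eq-D-plus} gives
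\begin{equation}\label{eq-boundary}
\iint_{V\times V}|\delta\tilde v|^q|\delta\chi|\dd\mu\le\cD(u_+,\eta_r)+2M^q\iint_{U\times\R^n}|\delta\chi|\dd\mu\le Cr^{n-sp}M^q.
\end{equation}

\emph{Step 4: the weighted estimate.} Consider the $m-1$ dyadic annuli in $V$ that are closest to the unit sphere. On them $\chi=1$ and $\tilde v=v$. Call such an annulus \emph{good} if $u\le t$ on at least half of it, and let $g_+$ be the number of good annuli. Let $Z$ be the zero set of $v$ in their union, and let $\mathcal G$ and $H$ be the corresponding objects from Lemma~\ref{lem-kernel}. With a unit vector $e_1$, define in $V$
\begin{equation*}
\psi(x)=e^{-\lambda H(e_1,x)},\qquad\phi=h(\tilde v)\psi,\qquad W=\tilde v^q\phi.
\end{equation*}
Then $|\delta\log\psi|=\lambda H$ on $V\times V$, and $\psi=2^{-\lambda g_+}$ wherever $\chi<1$.

As $h$ is locally Lipschitz on $[0,\infty)$, the function $\chi\phi$, extended by zero outside $V$, is an admissible test function in Step~3. We write
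\begin{equation*}
\delta(\chi\phi)=\hat\chi\,\delta\phi+\phi(z)\,\delta\chi,
\end{equation*}
where $\hat\chi=\max\{\chi(x),\chi(y)\}$ and $z\in\{x,y\}$ is the point at which $\chi$ is smaller. If $\delta\chi\ne0$, then $\chi(z)<1$, so that $\phi(z)\le2^{-\lambda g_+}M^\theta$. By Step~3, therefore,
\begin{equation}\label{eq-upper}
\iint_{V\times V}\hat\chi J(\delta\tilde v)\,\delta\phi\dd\mu\le C2^{-\lambda g_+}r^{n-sp}M^{q+\theta},
\end{equation}
and the integral converges absolutely.

If $y\in Z$, the integrand in \eqref{eq-upper} equals $W(x)$, and $W=0$ on $Z$. So the pairs with a point in $Z$ contribute at least $2\Lambda^{-1}I$, where
\begin{equation*}
I\coloneqq\int_VW(x)\int_Z\frac{\mathrm{d}y}{|x-y|^{n+sp}}\dd x.
\end{equation*}
In particular, $I<\infty$. By Lemmas~\ref{lem-pointwise} and \ref{lem-kernel} and by \eqref{eq-lambda}, the other pairs contribute at least
\begin{equation*}
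-\theta^{-q}\lambda^p\iint_{V\times V}H^pe^{\alpha H}(W(x)+W(y))\dd\mu\ge-2C_1\Lambda\theta^{-q}\lambda^pI\ge-\Lambda^{-1}I.
\end{equation*}
Thus the left-hand side of \eqref{eq-upper} is at least $\Lambda^{-1}I$.

\emph{Step 5: conclusion.} Fix a ball $B\Subset V\setminus\{0\}$ with $\inf_Bv>0$. For large $m$ we have $\tilde v=v$ in $B$. Also, $\psi(x)\ge e^{-\lambda|\log|x||}$, and $Z$ contains the first dyadic annulus in $V$. Hence $I$ has a positive lower bound independent of $m$, and \eqref{eq-upper} yields
\begin{equation*}
N_r(u_+)^{q+\theta}\ge c\,r^{q\gamma}2^{\lambda g_+}\quad\text{for large }m.
\end{equation*}
The same argument applies to $-u$, with a number $g_-$ in place of $g_+$. Each annulus is good for $u$ or for $-u$, so $g_++g_-\ge m-1$. Multiplying the two estimates and using \eqref{eq-balanced}, we obtain the assertion for dyadic $r$. The general case follows, since $N_r$ changes by a bounded factor over a dyadic interval.
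\end{proof}

We now fix the constant in Theorem~\ref{thm-main}. Let $c_*$ be any number with
\begin{equation*}
0<c_*<\min\bigl\{(c_0/(2p))^p,\;P(-n/q),\;P(sp/q)\bigr\}.
\end{equation*}
The last two restrictions guarantee that
\begin{equation}\label{eq-range}
-n<q\beta_0<q\beta_\infty<sp.
\end{equation}

\begin{corollary}\label{cor-growth}
Every $u$ as in Proposition~\ref{prop-growth} satisfies alternative \textup{(ii)} of Theorem~\ref{thm-alt}.
\end{corollary}

\begin{proof}
Let $\beta=\beta_\fe$ and $\theta=(\beta-\gamma)/\beta>0$. Then $q\gamma=\beta(q+\theta)-p(\beta-\gamma)$, and \eqref{eq-roots} gives $\lambda=c_0c_*^{-1/p}|\beta-\gamma|>2p|\beta-\gamma|$. By Proposition~\ref{prop-growth},
\begin{equation*}
\bigl(r^{-\beta}N_r(u_\pm)\bigr)^{q+\theta}\ge c\,e^{(\lambda/2-p|\beta-\gamma|)|\log r|}\to\infty\quad\text{as }r\to\fe.\qedhere
\end{equation*}
\end{proof}

\section{Flux through level sets}\label{sec-flux}

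Given $u,v\in L^q_{sp}(\R^n)$ and $t\in\R$, we set
\begin{equation*}
w=u-v,\qquad D=J(\delta u)-J(\delta v),\qquad E=\{w>t\},\qquad\mathrm{d}\nu_t=|D|\,|\delta\one_E|\dd\mu.
\end{equation*}
The function $D$ has the same sign as $\delta w$, and $\nu_t$ is a symmetric measure on $\R^{2n}$. We also write $\bar f=(f(x)+f(y))/2$ and $T_\eps(a)=\min\{(a-t)_+/\eps,1\}$. Then
\begin{equation}\label{eq-Fatou}
0\le D\,\delta T_\eps(w)\to|D|\,|\delta\one_E|\quad\text{a.e.\ as }\eps\to0.
\end{equation}
The next two lemmas bound $\nu_t$ from above and from below.

\begin{lemma}\label{lem-Kato}
Let $u$ and $v$ be $\cL$-harmonic in $\Omega$. Let $\zeta\ge0$ be smooth with $\cD(u,\zeta)+\cD(v,\zeta)<\infty$, and let $a\in\{0,1\}$. If $\zeta(T_\eps(w)-a)$ has compact support in $\Omega$ for all small $\eps$, then
\begin{equation*}
\iint\zeta(x)\dd\nu_t\le-\iint D\,(\bar\one_E-a)\,\delta\zeta\dd\mu\le\cD(u,\zeta)+\cD(v,\zeta).
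\end{equation*}
\end{lemma}

\begin{proof}
We test both equations with $\zeta(T_\eps(w)-a)$ and subtract. Since $\delta(fg)=\bar f\,\delta g+\bar g\,\delta f$, this gives
\begin{equation*}
\iint D\,\delta T_\eps(w)\,\bar\zeta\dd\mu=-\iint D\,\bigl(\overline{T_\eps(w)}-a\bigr)\,\delta\zeta\dd\mu.
\end{equation*}
Now use \eqref{eq-Fatou} and Fatou's lemma on the left, and dominated convergence on the right.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $u\in L^q_{sp}(\R^n)$ and let $v$ be $\cL$-harmonic in $A_r^{16}$. Then, for every $\eps>0$,
\begin{equation*}
\min_\pm N_r((w-t)_\pm)^q\le C_\eps r^{q\gamma}\nu_t(A_r\times\R^n)+C\eps\,\omega_r(v)^q.
\end{equation*}
\end{lemma}

\begin{proof}
We have $|\delta w||\delta\one_E|\ge(w(y)-t)_-$ if $x\in E$, and $|\delta w||\delta\one_E|\ge(w(y)-t)_+$ if $x\notin E$. For $x\in A_r$, the density of $m_r$ is at most $Cr^{sp}k(x,\cdot)$. Hence \eqref{eq-J} gives
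\begin{equation*}
\min_\pm N_r((w-t)_\pm)^q\le C_\eps r^{sp}\int_{\R^n}|D|\,|\delta\one_E|\,k(x,y)\dd y+\eps N_r(v-v(x))^q.
\end{equation*}
It remains to use \eqref{eq-osc} and to average over $x\in A_r$.
\end{proof}

By continuity, each $u\in L^q_{sp}(\R^n)$ has a \emph{balanced level} $t_r$ at every scale $r$, that is, a number with $N_r((u-t_r)_+)=N_r((u-t_r)_-)$. It satisfies
\begin{equation}\label{eq-level}
\omega_r(u)^q\le N_r(u-t_r)^q=2\min_\pm N_r((u-t_r)_\pm)^q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-alt}]
If $u$ has a limit at $\fe$, then one of $N_r(u_\pm)$ stays bounded by \eqref{eq-N-limit}. So the alternatives exclude each other. By Corollary~\ref{cor-growth}, it remains to prove (i) when $u$ is bounded from one side near $\fe$, say from below.

Let $\ell=\liminf_{x\to\fe}u(x)$. We claim that $u\to\ell$. This is clear if $\ell=\infty$; otherwise we may assume that $\ell=0$. Then $N_r(u_-)\to0$ by \eqref{eq-N-limit}. Choose $x_j\to\fe$ with $u(x_j)\to0$, and let $r_j=|x_j|$. By Lemma~\ref{lem-pos},
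\begin{equation*}
N_{r_j}(u_+)\le\max\{K_0N_{r_j}(u_-),\,2K_0u(x_j)\}\to0.
\end{equation*}
Given $\tau>0$, it follows from \eqref{eq-dominate} that $\tau-u\succ_{r_j}0$ for large $j$. Theorem~\ref{thm-MP} gives $u\le\tau$ near $\fe$, which proves the claim.

Now fix $r_0$ close to $\fe$, and let $\zeta=\eta_{r_0}$ if $\fe=0$ and $\zeta=1-\eta_{r_0}$ if $\fe=\infty$. If $t\ne\ell$ and $\eps$ is small, then $T_\eps(u)$ is identically $0$ or identically $1$ near $\fe$. Lemmas~\ref{lem-Kato} and \ref{lem-lower} with $v=0$ therefore show that
\begin{equation*}
\min_\pm N_r((u-t)_\pm)^q\le Cr^{q\gamma}\cD(u,\eta_{r_0})\quad\text{whenever }\zeta=1\text{ on }A_r.
\end{equation*}
By continuity, this also holds for $t=\ell$ when $\ell$ is finite. Taking $t=t_r$ and using \eqref{eq-level}, we obtain $\omega_r(u)=O(r^\gamma)$.
\end{proof}

If $u$ is $\cL$-harmonic in $\R^n\setminus\{0\}$, then $\cE(u,\eta_r)$ is finite by \eqref{eq-D-omega}. It does not depend on $r$, because $\eta_R-\eta_r$ is a test function. We call it the \emph{flux} of $u$; compare \cite[Lemma~5.3]{KL24}.

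\begin{proposition}\label{prop-unique}
Let $u$ and $v$ be $\cL$-harmonic in $\R^n\setminus\{0\}$ and have the same flux. If $\sup_{r>0}r^{-\gamma}(\omega_r(u)+\omega_r(v))<\infty$, then $u-v$ is constant.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $u$ and $v$. Fix $t\in\R$ and set
\begin{equation}\label{eq-Q}
Q(r)\coloneqq\iint D\,\bar\one_E\,\delta\eta_r\dd\mu=-\iint D\,\bar\one_{E^c}\,\delta\eta_r\dd\mu.
\end{equation}
The two expressions agree because the fluxes do. Lemma~\ref{lem-Kato} gives
\begin{equation}\label{eq-monotone}
\iint(\eta_R-\eta_r)(x)\dd\nu_t\le Q(r)-Q(R)\quad\text{for }r<R.
\end{equation}
By \eqref{eq-D-omega}, $Q$ is bounded. Hence $\nu_t$ is a finite measure.

We claim that $Q(r)\to0$ as $r\to\fe$, for both $\fe=0$ and $\fe=\infty$. Dominated convergence shows that
\begin{equation}\label{eq-vanish}
\nu_t(A_r\times\R^n)\to0\quad\text{and}\quad\iint|\delta\eta_r|\dd\nu_t\to0.
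\end{equation}
Let $f_r$ be the one of the functions $(w-t)_\pm$ for which $N_r$ is smaller. By \eqref{eq-vanish} and Lemma~\ref{lem-lower}, in which $\eps$ is arbitrary, $r^{-\gamma}N_r(f_r)\to0$. By \eqref{eq-D-omega}, we also have $[f_r]_{A_r^4}\le[w]_{A_r^4}\le Cr^{(n-sp)/p+\gamma}$. Lemma~\ref{lem-D} thus gives
\begin{equation*}
\cD(f_r,\eta_r)\le C\eps^{1-s}+C_\eps\bigl(r^{-\gamma}N_r(f_r)\bigr)^q,
\end{equation*}
and so $\cD(f_r,\eta_r)\to0$.

If $f_r=(w-t)_+$, we use the first expression in \eqref{eq-Q} and the identity $|\delta w|=|\delta f_r|$ on $E\times E$. Otherwise we use the second expression and the same identity on $E^c\times E^c$. In both cases \eqref{eq-J} yields
\begin{equation*}
|Q(r)|\le C_\eps\cD(f_r,\eta_r)+\eps\cD(v,\eta_r)+\iint|\delta\eta_r|\dd\nu_t.
\end{equation*}
Since $\cD(v,\eta_r)$ is bounded and $\eps$ is arbitrary, the claim follows.

Now \eqref{eq-monotone} implies that $\nu_t=0$. But $D>0$ on $E\times E^c$, so either $E$ or $E^c$ is a null set. As this holds for every $t$, the function $w$ is constant.
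\end{proof}

\section{Fundamental solution}\label{sec-FS}

We obtain $\Phi$ as a limit of solutions whose flux through every level is at most one.

\begin{proof}[Proof of Theorem~\ref{thm-FS}]
\emph{Step 1: construction.} For $j\ge3$, let $u_j$ minimize $\frac1p\cE(f,f)-\fint_{B_{1/j}}f\dd x$ among the functions $f\in W^{s,p}(\R^n)$ that vanish outside $B_j$. The minimizer exists by the fractional Poincar\'e inequality, and $\cE(u_j,f)=\fint_{B_{1/j}}f\dd x$ for all such $f$. Thus $u_j$ is $\cL$-harmonic in $A_1^j$ and $\cE(u_j,\eta_1)=1$.

Take $f=T_\eps(u_j)-T_\eps(0)$. By \eqref{eq-Fatou}, the measures associated with the pair $(u_j,0)$ satisfy $\nu_t(\R^{2n})\le1$ for all $t$. By Lemma~\ref{lem-lower} and \eqref{eq-level}, the balanced levels $t_r$ of $u_j$ satisfy $N_r(u_j-t_r)\le Cr^\gamma$ for all $r>0$. It follows that $|t_r-t_\rho|\le Cr^\gamma$ for $r\le\rho\le2r$. Hence $\Phi_j=u_j-t_1$ obeys
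\begin{equation}\label{eq-Phi-j}
\omega_r(\Phi_j)\le Cr^\gamma,\qquad N_r(\Phi_j)\le C(1+|\log r|)\max\{1,r^\gamma\}\quad\text{for all }r>0.
\end{equation}
By Lemma~\ref{lem-cacc}, on each annulus $A_1^a$ the functions $\Phi_j$ with large $j$ are bounded in $L^\infty$ and in $W^{s,p}$. By the compact embedding \cite[Theorem~7.1]{DNPV12}, a subsequence converges a.e.\ to some $\Phi\in W^{s,p}_{\mathrm{loc}}(\R^n\setminus\{0\})$. Moreover, for $r<1<R$,
\begin{equation*}
\int_{B_r\cup B_R^c}|\Phi_j|^q\dd m_1\le r^nN_r(\Phi_j)^q+R^{-sp}N_R(\Phi_j)^q.
\end{equation*}
By \eqref{eq-Phi-j}, the right-hand side tends to zero uniformly in $j$ as $r\to0$ and $R\to\infty$. Therefore $N_r(\Phi_j-\Phi)\to0$ for every $r$, and $\Phi$ also satisfies \eqref{eq-Phi-j}.

If $\zeta$ is a cut-off at any scale, then $\cD(\Phi_j-\Phi,\zeta)\to0$ by Lemma~\ref{lem-D}, and hence $\cE(\Phi_j,\zeta)\to\cE(\Phi,\zeta)$ by \eqref{eq-J}. Every function in $C_c^\infty(\R^n\setminus\{0\})$ is a finite linear combination of cut-offs. Thus the continuous representative of $\Phi$ is $\cL$-harmonic in $\R^n\setminus\{0\}$ and has flux one. In particular $\cD(\Phi,\eta_r)\ge1$, and \eqref{eq-D-omega} shows that
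\begin{equation}\label{eq-omega-Phi}
\omega_r(\Phi)\eqsim r^\gamma\quad\text{for all }r>0.
\end{equation}

\emph{Step 2: proof of \eqref{eq-delta}.} For $\varphi\in C_c^\infty(\R^n)$ and $i\in\mathbb Z$, let $\varphi_i=(\varphi-\varphi(0)\eta_1)(\eta_{2^i}-\eta_{2^{i-1}})$. Then $\varphi_i$ is supported in $A_{2^i}$, vanishes for large $i$, and satisfies $|\nabla\varphi_i|\le C(\varphi)$. By \eqref{eq-D-omega} and \eqref{eq-omega-Phi}, $\cD(\Phi,\varphi_i)\le C(\varphi)2^i$. Hence $\cD(\Phi,\varphi)<\infty$ and
\begin{equation*}
\cE(\Phi,\varphi)=\varphi(0)\cE(\Phi,\eta_1)+\sum_i\cE(\Phi,\varphi_i)=\varphi(0).
\end{equation*}

\emph{Step 3: limits.} The second bound in \eqref{eq-Phi-j} excludes alternative (ii) of Theorem~\ref{thm-alt}. So $\Phi$ has limits $\ell_0,\ell_\infty\in[-\infty,\infty]$ at $0$ and $\infty$. Suppose that $\ell_0<\ell_\infty$. Then there is a nonincreasing Lipschitz function $T$ such that $T(\Phi)=1$ near $0$ and $T(\Phi)=0$ near infinity. Testing with $T(\Phi)-\eta_1$ gives $1=\cE(\Phi,T(\Phi))\le0$, which is absurd. Thus $\ell_0\ge\ell_\infty$.

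\emph{Step 4: proof of \eqref{eq-FS-bounds} for $sp\ne n$.} Label the points $0,\infty$ as $\fe,\fe'$ so that $r^\gamma\to\infty$ as $r\to\fe$. Summing \eqref{eq-osc} over dyadic annuli shows that $\ell_{\fe'}$ is finite and $|\Phi-\ell_{\fe'}|\le C|x|^\gamma$. We normalize $\Phi$ by $\ell_{\fe'}=0$. By \eqref{eq-omega-Phi}, $N_r(\Phi)\to\infty$ as $r\to\fe$, so $\ell_\fe$ is infinite by \eqref{eq-N-limit}. Let $\iota\in\{\pm1\}$ be its sign.

For every $\tau>0$, \eqref{eq-N-limit} shows that $\iota\Phi+\tau\succ_r0$ for all $r$ near $\fe$ and all $r$ near $\fe'$. Theorem~\ref{thm-MP} then gives $\iota\Phi\ge0$, and Lemma~\ref{lem-pos} gives $\iota\Phi\ge cN_r(\Phi)\ge cr^\gamma$ in $A_r$. By Step~3, $\iota=1$ if $\gamma<0$ and $\iota=-1$ if $\gamma>0$.

\emph{Step 5: proof of \eqref{eq-FS-bounds} for $sp=n$.} Let $a_j$ be a balanced level of $\Phi$ at scale $2^j$, for $j\in\mathbb Z$. We normalize $\Phi$ by $a_0=0$. For the pair $(\Phi,0)$, Lemma~\ref{lem-Kato} with $\zeta=\eta_R-\eta_r$ and \eqref{eq-D-omega} give $\nu_t(\R^{2n})\le C$ for all $t$. By Lemma~\ref{lem-lower}, \eqref{eq-level} and \eqref{eq-omega-Phi}, we have $N_{2^j}((\Phi-a_j)_\pm)\eqsim1$. Hence
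\begin{equation}\label{eq-steps}
|\Phi-a_j|\le C\text{ in }A_{2^j},\qquad|a_{j+1}-a_j|\le C.
\end{equation}
If $|t-a_j|$ is less than a small constant, then still $N_{2^j}((\Phi-t)_\pm)\ge c$, and Lemma~\ref{lem-lower} gives $\nu_t(A_{2^j}\times\R^n)\ge c$. Since $\nu_t(\R^{2n})\le C$, an interval of length one contains $a_j$ for at most $C$ indices $j$. On the other hand, \eqref{eq-dominate}, Theorem~\ref{thm-MP} and \eqref{eq-steps} show that
\begin{equation}\label{eq-between}
\min\{a_i,a_l\}-C\le a_j\le\max\{a_i,a_l\}+C\quad\text{for }i\le j\le l.
\end{equation}
These two facts imply $|a_l-a_i|\ge c(l-i)-C$. In particular, $c|j|-C\le|a_j|\le C|j|$, so $\ell_0$ and $\ell_\infty$ are infinite. They differ, by \eqref{eq-between} with $j=0$. Step~3 now gives $\ell_0=\infty$ and $\ell_\infty=-\infty$. By \eqref{eq-steps}, the numbers $a_j$ and $a_{j+1}$ have the same sign for $|j|\ge C$. Therefore $a_j\eqsim-j$ for $|j|\ge C$, which proves \eqref{eq-FS-bounds}.

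The uniqueness of $\Phi$ is proved in the next section.
\end{proof}

\section{Liouville theorem for singular solutions}\label{sec-liouville}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{eq-N-limit} and \eqref{eq-range}, the assumptions imply that
\begin{equation}\label{eq-weak-hyp}
\liminf_{r\to\fe}r^{-\beta_\fe}\min\{N_r(u_+),N_r(u_-)\}<\infty\quad\text{for }\fe=0\text{ and for }\fe=\infty.
\end{equation}
Thus alternative (i) of Theorem~\ref{thm-alt} holds at both points, and $r^{-\gamma}\omega_r(u)$ is bounded on $(0,\infty)$. Choose $a\in\R$ so that $J(a)$ is the flux of $u$. Then $u$ and $a\Phi$ have the same flux. By \eqref{eq-omega-Phi} and Proposition~\ref{prop-unique}, $u-a\Phi$ is constant.
\end{proof}

The proof uses only \eqref{eq-weak-hyp}, so the one-sided bounds are needed only on average and along a sequence of radii.

Any function with the properties in Theorem~\ref{thm-FS} is now seen to equal $a\Phi+b$. Here $a=1$ by \eqref{eq-delta}, and $b=0$ by \eqref{eq-FS-bounds} if $sp\ne n$. This completes the proof of Theorem~\ref{thm-FS}.

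\begin{proof}[Proof of Corollary~\ref{cor-model}]
For $\rho>0$ and $O\in O(n)$, the function $\rho^{-\gamma}\Phi(\rho Ox)$ is $\cL$-harmonic in $\R^n\setminus\{0\}$ and has flux one. By Theorem~\ref{thm-main}, it equals $\Phi+b(\rho,O)$. If $\gamma\ne0$, then $b=0$ by \eqref{eq-FS-bounds}, so $\Phi$ is a multiple of $|x|^\gamma$. If $\gamma=0$, then $b$ is a continuous homomorphism from $(0,\infty)\times O(n)$ to $\R$, hence a multiple of $\log\rho$. Thus $\Phi$ is an affine function of $\log|x|$.
\end{proof}

\section{Optimality of the growth conditions}\label{sec-sharp}

As in Serrin's examples for second order equations~\cite{Ser64b}, we prescribe a homogeneous function and then look for the coefficients. Throughout this section $\beta$ is as in Theorem~\ref{thm-sharp}, so that $\beta$ and $\beta-\gamma$ are nonzero and have the same sign. \emph{All constants depend only on $n$, $s$ and $p$.} We write $\hat x=x/|x|$. For $n=1$, the sphere $\mathbb S^0$ carries the counting measure.

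Let $l=\max\{2,1/q\}$. Let $\sigma$ be the odd function with $\sigma'(t)=c(1-4t^2)_+^l$, where $c$ is chosen so that $\sigma(1/2)=1$. We set
\begin{equation*}
u(x)=|x|^\beta\sigma(\hat x_1),\qquad S^\pm=\{z\in\mathbb S^{n-1}:\pm z_1\ge1/2\}.
\end{equation*}
Then $u\in C^2(\R^n\setminus\{0\})\cap L^q_{sp}(\R^n)$ and $|u|\le|x|^\beta$, with $u=\pm|x|^\beta$ when $\hat x\in S^\pm$.

\begin{lemma}\label{lem-f}
There is a measurable function $f$ on $\mathbb S^{n-1}$ with $|f|\le C$ such that
\begin{equation*}
\iint\frac{J(\delta u)\,\delta\varphi}{|x-y|^{n+sp}}\dd y\dd x=2\int_{\R^n}|x|^{q\beta-sp}f(\hat x)\varphi(x)\dd x\quad\text{for all }\varphi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation*}
\end{lemma}

\begin{proof}
By symmetry, homogeneity and dominated convergence, it suffices to show that, for $|x|=1$, the integrals of $J(u(x)-u(y))|x-y|^{-n-sp}$ over $\{|x-y|>\eps\}$, $0<\eps<1/2$, are bounded by $C$ and converge as $\eps\to0$.

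In $A_1$ we have
\begin{equation*}
|\nabla u|\eqsim|\beta\sigma|+\sigma'>0,\qquad|D^2u|\le C(|\beta\sigma|+\sigma'+|\sigma''|),
\end{equation*}
where $\sigma$ and its derivatives are evaluated at $\hat x_1$. Let $\xi=\nabla u(x)$. We claim that
\begin{equation}\label{eq-near}
|J(u(x+z)-u(x))-J(\xi\cdot z)|\le C|z|^p\bigl(1+|\hat\xi\cdot\hat z|^{q-1}\bigr)\quad\text{for a.e.\ }|z|\le1/2.
\end{equation}
For $q\ge1$ this follows from Taylor's formula. Let $q<1$. Since $|\sigma''|\le C(\sigma')^{1-q}$, we have $|D^2u|\le C|\nabla u|^{1-q}$. Therefore $|\nabla u|^q\le|\xi|^q+C|z|$ on the segment from $x$ to $x+z$. If $|z|\ge|\xi|^q$, both terms on the left of \eqref{eq-near} are bounded by $C|z|^p$. Otherwise $|u(x+z)-u(x)-\xi\cdot z|\le C|\xi|^{1-q}|z|^2$, and \eqref{eq-near} follows from the inequality $|J(a+b)-J(a)|\le C|a|^{q-1}|b|$.

The function $J(\xi\cdot z)$ is odd in $z$, and $|\hat\xi\cdot\hat z|^{q-1}$ is integrable over the sphere. Hence \eqref{eq-near} settles the region $|x-y|\le1/2$. The rest of $A_1^4$ contributes at most $C$.

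For $y\notin A_1^4$, let $k_0(y)=\max\{1,|y|\}^{-n-sp}$. The function $J(u)k_0$ is odd and integrable, and
\begin{equation*}
\Bigl|\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}+J(u(y))k_0(y)\Bigr|\le C\bigl(1+|u(y)|^{(q-1)_+}+|u(y)|^q\min\{|y|,|y|^{-1}\}\bigr)k_0(y).
\end{equation*}
As $|u(y)|^q\le\max\{|y|^{-n},|y|^{sp}\}$, the integral of the right-hand side is bounded independently of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
We cancel $f$ by adding interactions between each point $x$ and points $y$ at which $|u|$ is larger. Let $\Sigma=(2,\infty)$ if $\beta>0$, and $\Sigma=(0,1/2)$ if $\beta<0$. Define
\begin{equation*}
\pi(t)=\Theta\,t^{n+q\beta}\max\{1,t\}^{-n-sp}\one_\Sigma(t),\qquad\tau=\int_0^\infty t^{-q(\beta-\gamma)}\pi(t)\frac{\mathrm{d}t}t,
\end{equation*}
where $\Theta$ is chosen so that $\int_0^\infty\pi(t)\dd t/t=1$. A direct integration gives the first of the bounds
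\begin{equation}\label{eq-Theta}
\Theta\le C(sp-q\beta)(n+q\beta),\qquad1-\tau\ge1-2^{-q|\beta-\gamma|}\ge c|\beta-\gamma|.
\end{equation}
The second holds because $\beta$ and $\beta-\gamma$ have the same sign.

With the notation $\langle g\rangle=|S^+|^{-1}\int_{\mathbb S^{n-1}}g$, set
\begin{equation*}
g^\pm=f_\pm+\frac{\tau}{1-\tau}\langle f_\pm\rangle\one_{S^\pm},\qquad F^\pm(x,y)=|x|^{q\beta-sp}g^\pm(\hat x)\,\frac{\pi(|y|/|x|)\,\one_{S^\pm}(\hat y)}{|S^+|\,|y|^n}.
\end{equation*}
Then $0\le g^\pm\le C/(1-\tau)$ and $g^\pm-\tau\langle g^\pm\rangle\one_{S^\pm}=f_\pm$. Using polar coordinates and the identity $n+q\beta-sp=q(\beta-\gamma)$, we find that
\begin{equation}\label{eq-flow}
\int_{\R^n}\bigl(F^\pm(x,y)-F^\pm(y,x)\bigr)\dd y=|x|^{q\beta-sp}\bigl(g^\pm-\tau\langle g^\pm\rangle\one_{S^\pm}\bigr)(\hat x)=|x|^{q\beta-sp}f_\pm(\hat x).
\end{equation}

If $F^\pm(x,y)>0$, then $u(y)=\pm|y|^\beta$ and $|u(x)|\le2^{-|\beta|}|y|^\beta$. Hence $\mp\delta u\ge c|\beta||y|^\beta$ at such pairs. Define $\kappa=(F^++F^-)/|\delta u|^q$ where the numerator is positive, and $\kappa=0$ elsewhere. Then $J(\delta u)\kappa(x,y)=F^-(x,y)-F^+(x,y)$, and \eqref{eq-flow} gives
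\begin{equation*}
\int_{\R^n}J(\delta u)\bigl(\kappa(x,y)+\kappa(y,x)\bigr)\dd y=-|x|^{q\beta-sp}f(\hat x).
\end{equation*}
The integral of the absolute value of this integrand is locally bounded for $x\ne0$. By Fubini's theorem and Lemma~\ref{lem-f}, $u$ is therefore $\cL$-harmonic in $\R^n\setminus\{0\}$ for the symmetric kernel
\begin{equation*}
k(x,y)=\Lambda^{-1}\bigl(|x-y|^{-n-sp}+\kappa(x,y)+\kappa(y,x)\bigr).
\end{equation*}

Finally, $F^\pm(x,y)\le C\Theta(1-\tau)^{-1}|y|^{q\beta}\max\{|x|,|y|\}^{-n-sp}$. Together with \eqref{eq-Theta}, this yields
\begin{equation*}
0\le\kappa(x,y)\le C\,\frac{(sp-q\beta)(n+q\beta)}{|\beta|^q|\beta-\gamma|}\,|x-y|^{-n-sp}.
\end{equation*}
Since $|\beta|^q|\beta-\gamma|=P(\beta)$, condition \eqref{eq-sharp} with $C_*=2C$ ensures that $k$ satisfies \eqref{eq-k}.
\end{proof}

\end{document}
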